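\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\br}{\bar\rho}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Optimal approximation of rough volatility paths]{Optimal convergence in H\"older norms and Monte Carlo complexity for rough volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an It\^o process $S$ whose coefficients are smooth functions of a stochastic Volterra process with fractional kernels, such as the log-price in the rough Bergomi model. For all Hurst parameters, and without ellipticity, we construct a Markovian approximation which uses $n$ operations and has Wasserstein error $O(n^{\beta-1/2+\eta})$ in $C^\beta([0,1])$, for $\beta\in[0,1/2)$ and any $\eta>0$. A multilevel estimator attains the same rate for $\E F(S)$, uniformly over all $1$-Lipschitz functionals $F$ on $C^\beta([0,1])$. In both cases the exponent $\beta-1/2$ is optimal. In particular, payoffs that are Lipschitz in the supremum norm can be priced to accuracy $\eps$ at cost $\eps^{-2-\eta}$, whereas the strong order $H$ of the standard schemes leads to $\eps^{-1/H}$.
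\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

In a rough volatility model \cite{BFG,GJR}, a hidden process $V$ solves a stochastic Volterra equation, and the log-price $S$ is an It\^o process whose coefficients depend on $V$. For $t\in[0,1]$,
\begin{align}
V_t&=x_0+\int_0^t k_1(t-s)\,b(V_s)\dd s+\int_0^t k_2(t-s)\,\sigma(V_s)\dd W_s,\label{eq:V}\\
S_t&=\int_0^t\mu(V_s)\dd s+\int_0^t f(V_s)\dd W_s,\label{eq:S}
\end{align}
where $k_j(t)=t^{H_j-1/2}/\Gamma(H_j+\frac12)$. In this introduction one may think of $H_1=H_2=H$, with $H$ close to $0.1$.

Pricing a path-dependent option means computing $\E F(S)$. Asian and lookback puts, for instance, are Lipschitz functionals of $S$ in the supremum norm. They depend on the whole path and are not differentiable.

Two features of \eqref{eq:V} make this computation expensive. The first is memory, and it is by now well understood: Markovian approximations remove it at the price of polylogarithmically many state variables. The second is roughness. With $n$ time steps, the standard schemes have strong error $n^{-H}$. Even if a path costs only $O(n)$ operations, multilevel Monte Carlo \cite{Giles} then needs about $\eps^{-1/H}$ operations for a root mean square error $\eps$. For $H=0.1$ this is $\eps^{-10}$.

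On the other hand, $S$ is as regular as a Brownian motion, and for Brownian motion the cost is $\eps^{-2}$ up to logarithms. We ask which of the two exponents describes the problem.

\subsection{Previous work}

Markovian approximations go back to Carmona and Coutin \cite{CC} and were developed in \cite{AJEE,AK,Harms}. Bayer and Breneis \cite{BB} obtained strong errors of order $e^{-a\sqrt N}$ with $N$ factors. Corneille, Kirchner and Pezzoli Frigerio \cite{CKP} proved such rates in pathwise H\"older norms, using a sinc quadrature suited to multilevel methods. Their paper is our starting point. It does not discretize time.

For time discretizations of \eqref{eq:V}, the Euler scheme has strong order $H$, and a Milstein scheme, which requires iterated integrals, has order $2H$; see \cite{RTY}. For a model with fractional Ornstein--Uhlenbeck log-volatility, Neuenkirch and Shalaiko \cite{NS} showed that no method based on equidistant samples of the volatility and of the driving Brownian motions approximates the log-price with strong order greater than $H$.

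Weak orders can be better \cite{Gassiat,FSW,BJP}, but these results concern smooth or polynomial functions of the terminal value. Cubature for regular kernels is studied in \cite{FZ}. The recent work \cite{CHPP} derives stochastic Taylor expansions for singular kernels and proposes a weak approximation method based on them.

For ordinary stochastic differential equations, it is known that a free choice of coupling can improve on the strong order \cite{AJKH,Davie}. Creutzig, Dereich, M\"uller-Gronbach and Ritter \cite{CDMR} determined, up to logarithms, the complexity of integrating Lipschitz functionals of diffusions and of Gaussian processes. Their results show that the exponent $1/H$ cannot be improved for functionals of a fractional Brownian motion \emph{itself} when $H<\frac12$. For functionals of $S$ in the model \eqref{eq:V}--\eqref{eq:S}, we know of no earlier bound, in Wasserstein distance on path space or for the cost of general Lipschitz payoffs, whose exponent stays nondegenerate as $H\downarrow0$.

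\subsection{Contributions}

We show that the roughness of $V$ has no effect on the exponent. Let $\beta\in[0,\frac12)$ and $\eta>0$, and let the coefficients be smooth.

First, Theorem~\ref{thm:paths} constructs with $n$ operations a random path $S^{(n)}$ that can be coupled with $S$ so that
\[
\|S-S^{(n)}\|_{L^p(\Omega;C^\beta)}\le Cn^{\beta-1/2+\eta}.
\]
Second, Theorem~\ref{thm:mlmc} constructs with $n$ operations an estimator $\mathcal Q_n(F)$ such that
\[
\sup_{F\colon C^\beta\to\R,\ \operatorname{Lip}(F)\le1}\|\mathcal Q_n(F)-\E F(S)\|_{L^2(\Omega)}\le Cn^{\beta-1/2+\eta}.
\]
Third, Proposition~\ref{prop:lower} gives the lower bound $cn^{\beta-1/2}$ for both problems. No ellipticity is assumed, so perfect correlation between price and volatility is allowed. The rough Bergomi model and the quadratic rough Heston model \cite{GJuR} are covered.

The proof rests on the following observation. The noise in a time step of length $h$ moves $V$ by $h^H$. However, it moves the forward curve of $V$ by only $\sqrt h$ in $L^2(\mathrm dt)$. The resulting change in the entire future of $S$ therefore has quadratic variation of order $h$. Such a change is masked by an independent log-correlated Gaussian path of amplitude slightly larger than $\sqrt h$, and this path is uniformly small. We deduce that a Markov chain which matches sufficiently many local moments reproduces the masked price path in \emph{total variation}, up to an arbitrarily high power of $\eps$ (Theorem~\ref{thm:tv}). This is what permits a multilevel estimator without any coupling between discretizations.

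Several tools are borrowed. The comparison argument is Lindeberg's. Local moment matching is the principle of cubature on Wiener space \cite{LV}, and the reduction of supports is the recombination of Litterer and Lyons \cite{LL}. Closed moment equations are familiar from polynomial processes \cite{CKT}. The masking noise is a variant of the binary tree mechanism of differential privacy \cite{DNPR}. The lower bound follows the pattern of \cite{CDMR}.

Our results concern exponents in exact real arithmetic. The constants and powers of logarithms produced by the proof are very large, and we make no claim about practical performance. The square-root coefficient of the rough Heston model is not covered.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:smooth} introduces the masking noise. Section~\ref{sec:fine} analyzes a multifactor scheme with very small time steps, which serves only as a reference. In Section~\ref{sec:chain} we compress it into a Markov chain with large steps and prove the total variation estimate. Section~\ref{sec:main} contains the main theorems. Two standard inequalities are recalled in the appendix.

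\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $|\cdot|$ for Euclidean norms and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The space $C^\beta=C^\beta([0,1];\R^{m'})$ carries the supremum norm if $\beta=0$, and the sum of this norm and the H\"older seminorm if $\beta>0$.

A \emph{polygon} is a continuous, piecewise affine path. Let $\mathcal X_\ell$ be the space of polygons in $\R^{m'}$ that start at $0$ and have their vertices at the times in $2^{-\ell}\mathbb Z$. Linear interpolation on this grid is denoted by $\Pi_\ell$. The total variation distance between the laws of two random variables is $d_{\rm TV}$. Constants $C,c>0$ may depend on the model and on fixed exponents, and may change from line to line.

\subsection{Definitions and setting}

In \eqref{eq:V}--\eqref{eq:S}, $W$ is a $d$-dimensional Brownian motion, $V$ takes values in $\R^m$, $S$ takes values in $\R^{m'}$, and $x_0$ is deterministic. We assume
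\[
H_1\in(-\tfrac12,\tfrac12),\qquad H_2\in(0,\tfrac12),\qquad\text{and set}\quad\alpha:=(H_1+\tfrac12)\wedge H_2 .
\]
Then $k_1(t)+k_2(t)^2\le Ct^{\alpha-1}$ on $(0,1]$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
The coefficients $b,\sigma,\mu,f$ are smooth, $b$ and $\sigma$ are globally Lipschitz, and one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item Each derivative of each coefficient grows at most polynomially.
\item The functions $b,\sigma$ are bounded, and each derivative of each coefficient grows at most exponentially.
\end{enumerate}
\end{assumption}

\begin{remark}
The rough Bergomi model with a flat initial variance curve satisfies (ii). Here $H_2=H$, $H_1=2H-\frac12$, the coefficients $b,\sigma$ are constant, $\mu(v)=-e^v/2$, and $f(v)=e^{v/2}(\varrho,\sqrt{1-\varrho^2})$ with $\varrho\in[-1,1]$.

The quadratic rough Heston model with constant parameters satisfies (i). Here $d=1$, $b$ is affine, $f^2$ is a strictly positive quadratic polynomial, $\sigma$ is a multiple of $f$, and $\mu=-f^2/2$.
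\end{remark}

\begin{definition}[Cost]
We use the real number model. One unit is charged for an arithmetic operation, a comparison, an evaluation of an elementary function, a uniform or normal random number, or an evaluation of a partial derivative of a coefficient. A functional $F$ is accessed only through its values at polygons, and one evaluation costs the number of vertices. Cost bounds hold for every realization and include all precomputation that depends on the accuracy.
\end{definition}

Equation \eqref{eq:V} has a unique continuous solution, which is bounded in every $L^p(\Omega)$; see \cite[Proposition~3.3]{CKP}. We need the dependence on $p$.

\begin{lemma}\label{lem:mom}
For $p\ge2/\alpha$ we have $\|\sup_t|V_t|\|_p\le\exp(Cp^{1/\alpha})$. If $b,\sigma$ are bounded, then $\|\sup_t|V_t|\|_p\le C\sqrt p$. Here $C$ does not depend on $p$. Moreover, $\|S\|_{C^\beta}$ has finite moments of all orders for every $\beta<\frac12$.
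\end{lemma}

\begin{proof}
By \eqref{eq:BDG} and the Cauchy--Schwarz inequality,
\[
\|V_t\|_p^2\le Cp+Cp\int_0^t(t-s)^{\alpha-1}\|V_s\|_p^2\dd s .
\]
Lemma~\ref{lem:gron} gives $\|V_t\|_p\le\exp(Cp^{1/\alpha})$. Applying \eqref{eq:BDG} to increments yields
\[
\|V_t-V_s\|_p\le C\sqrt p\,|t-s|^\alpha\sup_u\bigl(\|b(V_u)\|_p+\|\sigma(V_u)\|_p\bigr).
\]
Dyadic chaining adds the factor $\sum_j2^{j/p-j\alpha}$, which is bounded for $p\ge2/\alpha$. This proves the first two claims. In both cases of Assumption~\ref{ass}, they imply that $\mu(V_t)$ and $f(V_t)$ are bounded in every $L^p(\Omega)$. The last claim follows from \eqref{eq:BDG} and Kolmogorov's criterion.
\end{proof}

\section{Gaussian smoothing on path space}\label{sec:smooth}

Let $e_{j,k}$ be the hat function of height \emph{one} on $[k2^{-j},(k+1)2^{-j}]$. Each $x\in\mathcal X_\ell$ has a unique expansion
\[
x(t)=t\,x(1)+\sum_{j=0}^{\ell-1}\sum_{k=0}^{2^j-1}x_{j,k}\,e_{j,k}(t).
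\]
Let $\|x\|_*$ be the Euclidean norm of the coefficient vector $(x(1),(x_{j,k}))$. Let $G_\ell$ be the random polygon whose coefficients are independent standard normal vectors. It is always taken independent of the path to which it is added. Note that $\Pi_{\ell-1}G_\ell$ has the law of $G_{\ell-1}$.

\begin{lemma}\label{lem:smooth}
Let $p\ge2$, $\varsigma>0$ and $\beta\in[0,\frac12)$. The following hold with constants independent of $\ell$ and $\varsigma$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item Let $\psi\colon\mathcal X_\ell\to[-1,1]$ be measurable and $\phi(x):=\E\psi(x+\varsigma G_\ell)$. Then $\phi$ is smooth, and
\[
|D^j\phi(x)[x_1,\dots,x_j]|\le\sqrt{j!}\,\prod_{i=1}^j\frac{\|x_i\|_*}{\varsigma}.
\]
\item If $x\in\mathcal X_\ell$ has increment $B$ on one grid interval and increment $0$ on all others, then $\|x\|_*\le\sqrt{\ell+1}\,|B|$. If $x_t=\int_0^ta_s\dd s+\int_0^tc_s\dd W_s$ with adapted integrands, then
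\[
\bigl\|\,\|\Pi_\ell x\|_*\bigr\|_p^2\le C(\ell+1)\int_0^1\bigl(\|a_s\|_p^2+\|c_s\|_p^2\bigr)\dd s .
\]
\item $\|G_\ell\|_{L^p(\Omega;C^\beta)}\le C(\ell+1)^{3/2}2^{\beta\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Proof of (i):} In the coefficient coordinates, $\phi$ is a Gaussian convolution. Differentiating the density shows that the derivative equals $\varsigma^{-j}\E[\psi(x+\varsigma G_\ell)Z]$, where $Z$ is the Wick product of the variables $\langle x_i,G_\ell\rangle_*$. We have $\E Z^2\le j!\prod_i\|x_i\|_*^2$.

\textbf{Proof of (ii):} The coefficient $x_{j,k}$ is half the difference of two increments over adjacent intervals of length $2^{-j-1}$. Hence
\[
\|\Pi_\ell x\|_*^2\le\sum_{j=0}^\ell\sum_{k=0}^{2^j-1}\bigl|x((k+1)2^{-j})-x(k2^{-j})\bigr|^2 .
\]
This gives the first claim. For the second, take $L^{p/2}(\Omega)$-norms and apply \eqref{eq:BDG} to each increment.

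\textbf{Proof of (iii):} The $C^\beta$-norm of the terms of level $j$ is at most $C2^{j\beta}$ times the largest norm among $2^j$ standard normal vectors. This maximum has $L^p(\Omega)$-norm at most $C\sqrt{j+1}$.
\end{proof}

\section{A fine multifactor scheme}\label{sec:fine}

\subsection{Parameters and localization}

Fix $\kappa\in(0,1)$ and $q\ge1$. Set $q_*:=q+1+1/\kappa$, and fix an even integer $M\ge2q_*/(\kappa\alpha)$. We consider a small $\eps>0$ and an integer $\ell$ with
\begin{equation}\label{eq:range}
\eps^{1/\kappa}\le h:=2^{-\ell}\le\eps^\kappa .
\end{equation}
Let $\delta$ be the largest integer power of $2$ with $\delta^\alpha\le\eps^{q_*}$, and put
\[
\varsigma:=\eps^{-\kappa}\sqrt h,\qquad\vartheta:=h^{\alpha/2},\qquad J:=h/\delta .
\]
Thus $h$ is the step of the final algorithm, $\delta$ is the step of the reference scheme, and $J\ge1$ is a power of $2$.

In Sections~\ref{sec:fine} and~\ref{sec:chain}, we write $a\lesssim a'$ if for every $\eta>0$ there is a constant $C_\eta$ with $a\le C_\eta\eps^{-\eta}a'$. The constant may depend on the model, on $\kappa,q,M$, and on the orders of moments and derivatives. It does not depend on $\eps$, on $\ell$, or on time indices and states. In particular, powers of $\log(1/\eps)$ are $\lesssim1$.

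Fix a cutoff $\chi\in C_c^\infty(\R^m)$, built from the exponential function, which equals $1$ on the unit ball. Put $R:=\eps^{-1/\log\log(1/\eps)}$ in case (i) of Assumption~\ref{ass}, and $R:=\log^{2/3}(1/\eps)$ in case (ii).

\begin{lemma}\label{lem:loc}
Multiplying all four coefficients by $\chi(\cdot/R)$ changes the law of $S$ by at most $C\eps^q$ in total variation. The new $b$ and $\sigma$ have Lipschitz constants bounded uniformly in $\eps$. The supremum norm of each new coefficient, and of each of its derivatives, is $\lesssim1$.
\end{lemma}

\begin{proof}
The bounds on the coefficients follow from Leibniz's rule and the linear growth of $b$ and $\sigma$.

Let $V'$ be the new solution, and let $\mathfrak t$ be the first time that $|V|$ reaches $R$. The function $t\mapsto\E[\mathbf 1_{\{t<\mathfrak t\}}|V_t-V_t'|^2]$ satisfies the inequality of Lemma~\ref{lem:gron} with zero forcing. So the two solutions, and hence the two price paths, agree up to time $\mathfrak t$.

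It remains to bound $\PP(\sup_t|V_t|\ge R)$ by $C\eps^q$. In case (i), use Lemma~\ref{lem:mom} and Markov's inequality with $p=(q+1)\log\log(1/\eps)$. In case (ii), Lemma~\ref{lem:mom} gives the bound $Ce^{-cR^2}$.
\end{proof}

From here until the statement of Theorem~\ref{thm:tv}, the coefficients and the processes $V,S$ are the localized ones.

\subsection{Sinc factors and the strong error}

We use the quadrature of \cite{CKP}. With $\mathfrak h:=1/\log(1/\delta)$, set
\[
\rho_i:=e^{i\mathfrak h},\qquad
w_{j,i}:=\frac{\mathfrak h\,\rho_i^{1/2-H_j}}{\Gamma(\frac12+H_j)\Gamma(\frac12-H_j)},\qquad j\in\{1,2\}.
\]
By \cite[Proposition~4.1]{CKP}, we have
\[
\Bigl|k_j(t)-\sum_{i\in\mathbb Z}w_{j,i}e^{-\rho_it}\Bigr|\le Ce^{-1/\mathfrak h}k_j(t)=C\delta k_j(t),\qquad t>0 .
\]
Keep only the indices $|i|\le\lceil c_0\log^2(1/\delta)\rceil$, where $c_0:=2/(\frac12-H_1\vee H_2)>4$. Denote their number by $N$ and the truncated sum by $\hat k_j$. Thus $N=O(\log^2(1/\eps))$.

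The omitted negative indices contribute at most $C\delta^2$. The omitted positive indices have $\rho_i\ge\delta^{-4}$ and satisfy $w_{j,i}e^{-\rho_it}\le C\mathfrak h\delta^{-2}\rho_i^{-1}$ for $t\ge\delta$. They also contribute at most $C\delta^2$. Consequently,
\begin{equation}\label{eq:kernel}
|\hat k_j-k_j|\le C\delta k_j\quad\text{on }[\delta,1].
\end{equation}
With $\br_i:=\rho_i\vee1$, the weights satisfy
\begin{equation}\label{eq:weights}
w_{1,i}\le C\br_i^{\,1-\alpha},\qquad w_{2,i}\le C\br_i^{\,1/2-\alpha}.
\end{equation}

Let $\theta_i:=e^{-\rho_i\delta}$ and $\zeta_l:=W_{(l+1)\delta}-W_{l\delta}$. The \emph{reference scheme} is the multifactor Euler scheme, cf.~\cite{AK},
\begin{equation}\label{eq:ref}
\begin{split}
U^i_{l+1}&=\theta_i\bigl(U^i_l+w_{1,i}\,b(\bar V_l)\delta+w_{2,i}\,\sigma(\bar V_l)\zeta_l\bigr),\qquad \bar V_l=x_0+\sum\nolimits_iU^i_l,\\
\bar S_{(l+1)\delta}&=\bar S_{l\delta}+\mu(\bar V_l)\delta+f(\bar V_l)\zeta_l .
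\end{split}
\end{equation}
If it is started from $U_0=u\in(\R^m)^N$, then
\begin{equation}\label{eq:refV}
\bar V_l=x_0+\sum_i\theta_i^lu^i+\sum_{l'<l}\Bigl[\hat k_1((l-l')\delta)\,b(\bar V_{l'})\delta+\hat k_2((l-l')\delta)\,\sigma(\bar V_{l'})\zeta_{l'}\Bigr].
\end{equation}

\begin{lemma}\label{lem:strong}
If $U_0=0$ and $\bar S_0=0$, then $\bigl\|\,\|\Pi_\ell S-\Pi_\ell\bar S\|_*\bigr\|_2\lesssim\delta^\alpha$.
\end{lemma}

\begin{proof}
Let $\underline t$ denote $t$ rounded down to $\delta\mathbb Z$. The process $\widetilde V_t:=\bar V_{\underline t/\delta}$ solves \eqref{eq:V} with $k_j(t-s)$ replaced by
\[
\tilde k_j(t,s):=\hat k_j(\underline t-\underline s)\mathbf 1_{\{s<\underline t\}} .
\]
If $t-s\le2\delta$, then $0\le\tilde k_j(t,s)\le Ck_j(\delta)$. If $t-s>2\delta$, then \eqref{eq:kernel} and the mean value theorem give $|k_j(t-s)-\tilde k_j(t,s)|\le C\delta(t-s)^{H_j-3/2}$. Hence
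\[
\|k_j(t-\cdot)-\tilde k_j(t,\cdot)\|_{L^j(0,t)}\le C\delta^\alpha .
\]
As in the proof of \cite[Theorem~3.8]{CKP}, write
\[
k_1b(V)-\tilde k_1b(\widetilde V)=(k_1-\tilde k_1)b(\widetilde V)+k_1\bigl(b(V)-b(\widetilde V)\bigr),
\]
and similarly for $\sigma$. Then \eqref{eq:BDG}, Lemma~\ref{lem:loc} and Lemma~\ref{lem:gron} give $\sup_t\|V_t-\widetilde V_t\|_2\lesssim\delta^\alpha$. Apply Lemma~\ref{lem:smooth}(ii) with $a=\mu(V)-\mu(\widetilde V)$ and $c=f(V)-f(\widetilde V)$.
\end{proof}

\subsection{Dependence on the initial state}

For $A\in(\R^m)^N$ define
\[
|A|_{\rm s}:=\sum_i|A^i|,\qquad|A|_{\rm w}:=\sum_i\bigl(\br_i^{\,-1/2}+\sqrt\delta\bigr)|A^i| .
\]
The strong norm $|A|_{\rm s}$ controls the supremum of the forward curve $a_l:=\sum_i\theta_i^lA^i$, and the weak norm $|A|_{\rm w}$ controls its $L^2$-norm. Indeed, $\delta\sum_{l=0}^{1/\delta}\theta_i^{2l}\le\delta+\br_i^{\,-1}$, so that
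\begin{equation}\label{eq:curve}
\max_l|a_l|\le|A|_{\rm s},\qquad\delta\sum_{l=0}^{1/\delta}|a_l|^2\le|A|_{\rm w}^2 .
\end{equation}
The point of the next lemma is that every derivative contains one factor of the weak norm.

\begin{lemma}\label{lem:sens}
Let $\bar V_l$, $0\le l\le1/\delta$, be the reference scheme started from $u+zA$, where $z\in\R$. For $j\ge1$ and $p\ge2$, uniformly in $u$, $z$ and $A$,
\[
\max_l\|\partial_z^j\bar V_l\|_p\lesssim|A|_{\rm s}^j,\qquad
\Bigl(\delta\sum_l\|\partial_z^j\bar V_l\|_p^2\Bigr)^{1/2}\lesssim|A|_{\rm w}|A|_{\rm s}^{j-1}.
\]
The same bounds hold for $\partial_z^j[\mu(\bar V_l)]$ and $\partial_z^j[f(\bar V_l)]$.
\end{lemma}

\begin{proof}
We use induction on $j$, for all $p$ at once. Put $e_l:=\|\partial_z^j\bar V_l\|_p^2$. By Fa\`a di Bruno's formula and the uniform Lipschitz bound,
\[
\|\partial_z^j[b(\bar V_l)]\|_p^2+\|\partial_z^j[\sigma(\bar V_l)]\|_p^2\le Ce_l+r_l .
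\]
Here $r_l=0$ if $j=1$. Otherwise, by H\"older's inequality,
\[
r_l\lesssim\sum\prod_{i}\|\partial_z^{j_i}\bar V_l\|_{jp}^2,
\]
where the sum runs over the decompositions of $j$ into at least two positive integers $j_i$. Using the second induction bound for one factor and the first for the others, we obtain
\[
\max_lr_l\lesssim|A|_{\rm s}^{2j},\qquad\delta\sum_lr_l\lesssim|A|_{\rm w}^2|A|_{\rm s}^{2j-2}.
\]
Differentiate \eqref{eq:refV}, and apply \eqref{eq:BDG}, \eqref{eq:kernel} and the Cauchy--Schwarz inequality. This gives
\[
e_l\le C\mathbf 1_{\{j=1\}}|a_l|^2+C\delta\sum_{l'<l}((l-l')\delta)^{\alpha-1}(e_{l'}+r_{l'}).
\]
The convolution on the right is bounded both in the maximum norm and in the sum norm. Lemma~\ref{lem:gron} and \eqref{eq:curve} therefore yield both estimates. A further use of Fa\`a di Bruno's formula gives the bounds for $\mu$ and $f$.
\end{proof}

\section{A Markovian approximation with large time steps}\label{sec:chain}

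We now replace each block of $J$ steps of \eqref{eq:ref} by one step of polylogarithmic cost.

\subsection{Polynomial approximation of one block}

Let $c=(b_l,\sigma_l,\mu_l,f_l)_{l<J}$ be an adapted sequence, and put $\|c\|_p:=\max_l\|c_l\|_p$. For $l\le J$ define
\[
A^i_l(c):=\sum_{l'<l}\theta_i^{l-l'}\bigl(w_{1,i}b_{l'}\delta+w_{2,i}\sigma_{l'}\zeta_{l'}\bigr),\qquad
B_l(c):=\sum_{l'<l}\bigl(\mu_{l'}\delta+f_{l'}\zeta_{l'}\bigr).
\]
With $\tau_i:=1\wedge\br_ih$, we have $\delta\sum_{l=1}^J\theta_i^l\le\tau_i/\br_i$. Thus \eqref{eq:BDG} and \eqref{eq:weights} give, for $p\ge2$,
\begin{equation}\label{eq:block}
\begin{gathered}
\|A^i_l(c)\|_p\le C\br_i^{\,-\alpha}\tau_i^{1/2}\|c\|_p,\qquad
|\E A^i_l(c)|\le C\br_i^{\,-\alpha}\tau_i\|c\|_p,\\
\|B_l(c)\|_p\le C\sqrt h\,\|c\|_p .
\end{gathered}
\end{equation}
Since $\alpha<\frac12$,
\begin{equation}\label{eq:two}
\br_i^{\,-\alpha}\tau_i^{1/2}\le h^\alpha,\qquad
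\bigl(\br_i^{\,-1/2}+\sqrt\delta\bigr)\br_i^{\,-\alpha}\tau_i^{1/2}\le2\sqrt h .
\end{equation}
So one block has size $h^\alpha$ in the strong norm, but only $\sqrt h$ in the weak norm.

We call a state $u$ \emph{admissible} if $|u^i|\le\vartheta^{-1}\br_i^{\,-\alpha}$ for all $i$. Fix such a state, and set
\[
x:=x_0+\sum_iu^i,\qquad g_l:=\sum_i(\theta_i^l-1)u^i .
\]
For $l\le J$ we have $1-\theta_i^l\le(\br_ih)^\alpha$, and hence $|g_l|\le N\vartheta$.

Write $\mathsf c:=(b,\sigma,\mu,f)$. The reference scheme started from $u$ satisfies $\bar V_l=x+\xi_l$, where
\[
c_l=\mathsf c(x+\xi_l),\qquad\xi_l=g_l+\sum_iA^i_l(c).
\]
Its \emph{block increment} is $\Delta:=(A_J(c),B_J(c))$. After $J$ steps, the factors equal $\theta_i^Ju^i+A_J^i(c)$, and $\bar S$ has changed by $B_J(c)$.

Let $\mathsf p$ be the Taylor polynomial of degree $M$ of $\mathsf c(x+\cdot)$ at $0$. Define Picard iterates by $\xi^0:=g$ and
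\begin{equation}\label{eq:picard}
c^r_l:=\mathsf p(\xi^{r-1}_l),\qquad\xi^r_l:=g_l+\sum_iA^i_l(c^r),\qquad r=1,\dots,M,
\end{equation}
and put $\Delta^\circ:=(A_J(c^M),B_J(c^M))$.

\begin{lemma}\label{lem:picard}
For $p\ge2$, uniformly over admissible states,
\[
\|c^M\|_p\lesssim1,\qquad\|c-c^M\|_p\lesssim\vartheta^M .
\]
\end{lemma}

\begin{proof}
The coefficients of $\mathsf p$ are $\lesssim1$, and $h^\alpha\le\vartheta\le1$. By \eqref{eq:block}, \eqref{eq:two} and induction on $r$, we obtain $\|c^r\|_p\lesssim1$ and $\|\xi^r\|_p\lesssim\vartheta$ for all $p$. Also $\|\xi-\xi^0\|_p\lesssim\vartheta$. Taylor's theorem and \eqref{eq:block} give
\[
\|c-c^r\|_p\lesssim\|\xi-\xi^{r-1}\|_p+\vartheta^{M+1},\qquad
\|\xi-\xi^r\|_p\lesssim\vartheta\|c-c^r\|_p .
\]
By induction, $\|c-c^r\|_p\lesssim\vartheta^r$ for $r\le M$.
\end{proof}

\subsection{Moment matching by repeated squaring}

Although $J$ is a large power of $1/\eps$, the moments of $\Delta^\circ$ can be matched in $\log_2J$ rounds.

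\begin{proposition}\label{prop:cub}
Given an admissible state $u$, one can compute at cost $C\log^C(1/\eps)$ a finitely supported probability measure $\nu_u$ on $(\R^m)^N\times\R^{m'}$ that has the same moments as $\Delta^\circ$ up to degree $M$.
\end{proposition}

\begin{proof}
\textbf{Step 1 (a linear representation):} Collect the variables
\[
y^i_l:=\theta_i^lu^i,\qquad A^i_l(c^r)\quad(1\le r\le M),\qquad B_l(c^M)
\]
in one vector $z_l$. Since $g_l=\sum_i(y^i_l-u^i)$, the recursion \eqref{eq:picard} has the form $z_{l+1}=\Psi_{\zeta_l}(z_l)$. Here $\Psi_\zeta$ is a polynomial map which does not depend on $l$ and is affine in $\zeta$.

Give weight $1$ to the coordinates of $y$, weight $M^r$ to those of $A(c^r)$, and weight $M^M$ to those of $B(c^M)$. Then $\xi^{r-1}$ has weighted degree at most $M^{r-1}$, and $\mathsf p(\xi^{r-1})$ has weighted degree at most $M^r$. Hence composition with $\Psi_\zeta$ does not increase weighted degrees.

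Let $\mathcal P$ be the space of polynomials in $z$ of weighted degree at most $M^{M+1}$. It contains the coordinate functions, and all polynomials of degree at most $M$ in the coordinates that make up $\Delta^\circ$. Its dimension $D$ is at most $(CN)^{M^{M+1}}$. The formula $\mathsf T(\zeta)P:=P\circ\Psi_\zeta$ defines a $D\times D$ matrix, whose entries are polynomials in $\zeta$ of degree at most $M^{M+1}$. For $P\in\mathcal P$,
\[
P(z_J)=\bigl(\mathsf T(\zeta_0)\cdots\mathsf T(\zeta_{J-1})P\bigr)(z_0).
\]
By independence, $\E P(z_J)=(\overline{\mathsf T}^JP)(z_0)$, where $\overline{\mathsf T}:=\E\mathsf T(\zeta_0)$.

\textbf{Step 2 (squaring and recombination):} For $j=0,\dots,\log_2J$ we construct a convex combination
\[
\sum_a\pi_a\mathsf T_a=\overline{\mathsf T}^{\,2^j}
\]
with at most $D^2+1$ terms, in which each $\mathsf T_a$ is a product of $2^j$ matrices of the form $\mathsf T(\zeta)$.

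Any convex combination of $D\times D$ matrices can be reduced to at most $D^2+1$ of its terms without changing its value. Indeed, as long as there are more terms, Gaussian elimination finds an affine dependence among them, and the weights can be moved along it until one vanishes.

For $j=0$, apply this reduction to a tensor Gauss--Hermite rule for $\zeta_0$ which is exact up to degree $M^{M+1}$. To pass from $j$ to $j+1$, apply it to
\[
\sum_{a,a'}\pi_a\pi_{a'}\mathsf T_a\mathsf T_{a'}=\overline{\mathsf T}^{\,2^{j+1}}.
\]
Only the matrices are stored, not their factors. Each round costs at most $CD^C$ operations.

\textbf{Step 3 (the measure):} After the last round, each $\mathsf T_a$ is the operator of composition with a polynomial map $\Psi^{(a)}$. The point $z^{(a)}:=\Psi^{(a)}(z_0)$ is found by applying $\mathsf T_a$ to the coordinate functions and evaluating at $z_0$. For all $P\in\mathcal P$,
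\[
\sum_a\pi_aP(z^{(a)})=\sum_a\pi_a(\mathsf T_aP)(z_0)=\E P(z_J).
\]
Let $\nu_u$ be the image of $\sum_a\pi_a\delta_{z^{(a)}}$ under the projection onto the coordinates of $\Delta^\circ$.
\end{proof}

\subsection{The Markov chain and its stability}

Set $\widehat U_0:=0$ and $\widehat S_0:=0$. For $k<1/h$, draw $(\widehat A_k,\widehat B_k)$ from $\nu_{\widehat U_k}$ if $\widehat U_k$ is admissible, and set it equal to $0$ otherwise. Then put
\begin{equation}\label{eq:chain}
\widehat U^i_{k+1}:=\theta_i^J\widehat U^i_k+\widehat A^i_k,\qquad
\widehat S_{(k+1)h}:=\widehat S_{kh}+\widehat B_k .
\end{equation}
We regard $\widehat S$ as an element of $\mathcal X_\ell$. Generating it costs at most $Ch^{-1}\log^C(1/\eps)$.

\begin{lemma}\label{lem:adm}
For each $k\le1/h$, we have $\PP(\widehat U_k\text{ is not admissible})\lesssim\vartheta^M$.
\end{lemma}

\begin{proof}
Let $\E_k$ denote the conditional expectation given the first $k$ steps. Since $M$ is even, $|A^i|^M$ is a polynomial of degree $M$. Proposition~\ref{prop:cub}, Lemma~\ref{lem:picard} and \eqref{eq:block} give the deterministic bounds
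\[
|\E_k\widehat A^i_k|\lesssim\br_i^{\,-\alpha}\tau_i,\qquad
\bigl(\E_k|\widehat A^i_k|^M\bigr)^{1/M}\lesssim\br_i^{\,-\alpha}\tau_i^{1/2}.
\]
They hold trivially if $\widehat U_k$ is not admissible. Moreover,
\[
\widehat U^i_k=\sum_{j<k}e^{-\rho_ih(k-1-j)}\widehat A^i_j,\qquad
\sum_{0\le j<1/h}e^{-\rho_ihj}\le\frac{2}{\tau_i}.
\]
Split each $\widehat A^i_j$ into its conditional mean and a martingale difference. Burkholder's inequality yields $\|\widehat U^i_k\|_M\lesssim\br_i^{\,-\alpha}$. The claim follows from Markov's inequality and a union bound over the $N$ factors.
\end{proof}

\subsection{Convergence in total variation}

\begin{theorem}\label{thm:tv}
Let $S$ be given by \eqref{eq:V}--\eqref{eq:S} with the original coefficients, and let $\kappa\in(0,1)$ and $q\ge1$. There is a constant $C$ such that, for all sufficiently small $\eps$ and all $\ell$ satisfying \eqref{eq:range}, the chain \eqref{eq:chain} has cost at most $C2^\ell\log^C(1/\eps)$ and
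\[
d_{\rm TV}\bigl(\widehat S+\varsigma G_\ell,\ \Pi_\ell S+\varsigma G_\ell\bigr)\le C\eps^q,\qquad\varsigma=\eps^{-\kappa}2^{-\ell/2}.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1 (reduction to the reference scheme):} By Lemma~\ref{lem:loc}, we may work with the localized coefficients. Let $\psi\colon\mathcal X_\ell\to[-1,1]$ be measurable, and set $\phi(x):=\E\psi(x+\varsigma G_\ell)$. All estimates below are uniform in $\psi$. Lemmas~\ref{lem:smooth}(i) and~\ref{lem:strong} give
\[
|\E\phi(\Pi_\ell S)-\E\phi(\Pi_\ell\bar S)|\lesssim\delta^\alpha/\varsigma\le\eps^{q+1}.
\]

For $0\le k\le1/h$, let $X^k\in\mathcal X_\ell$ be the polygon whose first $k$ increments come from the chain \eqref{eq:chain}. Its remaining increments come from the reference scheme, started from $\widehat U_k$ with independent noise. Then $X^0$ has the law of $\Pi_\ell\bar S$, and $X^{1/h}=\widehat S$.

Fix $k<1/h$ and condition on the first $k$ steps of the chain. Assume that $\widehat U_k=u$ is admissible. For a deterministic vector $v=(A,B)$, let $X(v)$ be the polygon defined as follows. Its first $k$ increments are the given ones, and the next one is $B$. The rest come from the reference scheme started from $(\theta_i^Ju^i+A^i)_i$ with independent noise. Put $\Theta(v):=\E\phi(X(v))$.

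By the Markov property of \eqref{eq:ref}, the conditional expectations of $\phi(X^k)$ and $\phi(X^{k+1})$ are $\E\Theta(\Delta)$ and $\E\Theta(\widehat\Delta)$, respectively, where $\widehat\Delta$ has law $\nu_u$.

\textbf{Step 2 (derivatives of $\Theta$):} Introduce the norm
\[
\tn{v}:=|A|_{\rm s}+\varsigma^{-1}\bigl(|A|_{\rm w}+|B|\bigr).
\]
Let $v'$ be any base point, and let $j\ge1$. The polygon $\partial_z^jX(v'+zv)$ is a sum of two terms. The first is present only for $j=1$ and has the single nonzero increment $B$. The second is the interpolation of an It\^o process which starts at time $(k+1)h$ and has the piecewise constant integrands $\partial_z^j[\mu(\bar V_l)]$ and $\partial_z^j[f(\bar V_l)]$. Lemmas~\ref{lem:smooth}(ii) and~\ref{lem:sens} therefore give, for every $p\ge2$,
\[
\bigl\|\,\|\partial_z^jX(v'+zv)\|_*\bigr\|_p\lesssim\mathbf 1_{\{j=1\}}|B|+|A|_{\rm w}|A|_{\rm s}^{j-1}\le\varsigma\,\tn{v}^j .
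\]
These bounds are uniform in the base point, so we may differentiate under the expectation. In Fa\`a di Bruno's formula, the factors $\varsigma$ cancel the factors $\varsigma^{-1}$ of Lemma~\ref{lem:smooth}(i). With H\"older's inequality we obtain
\begin{equation}\label{eq:Theta}
|D^j\Theta(v')[v,\dots,v]|\lesssim\tn{v}^j,\qquad1\le j\le M .
\end{equation}

\textbf{Step 3 (one replacement):} Apply \eqref{eq:block} and \eqref{eq:two} to $c-c^M$. By Lemma~\ref{lem:picard} and \eqref{eq:Theta} with $j=1$,
\[
|\E\Theta(\Delta)-\E\Theta(\Delta^\circ)|\lesssim\E\tn{\Delta-\Delta^\circ}\lesssim\bigl(h^\alpha+\sqrt h/\varsigma\bigr)\vartheta^M\lesssim\vartheta^M .
\]
The norm $\tn{v}$ is a sum of $N+1$ terms, each a multiple of some $|A^i|$ or of $|B|$. The $M$-th power of each term is a polynomial of degree $M$, and so has the same expectation under the laws of $\widehat\Delta$ and $\Delta^\circ$. Applying \eqref{eq:block} and \eqref{eq:two} to $c^M$, we find
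\[
\E\tn{\widehat\Delta}^M+\E\tn{\Delta^\circ}^M\lesssim\bigl(h^\alpha+\sqrt h/\varsigma\bigr)^M\lesssim\eps^{\kappa\alpha M}.
\]
Expand $\Theta$ at $0$ up to degree $M-1$. By Proposition~\ref{prop:cub}, the Taylor polynomial has the same expectation under both laws. By \eqref{eq:Theta}, the remainder is $\lesssim\tn{v}^M$. Hence
\[
|\E\Theta(\Delta^\circ)-\E\Theta(\widehat\Delta)|\lesssim\eps^{\kappa\alpha M}.
\]

\textbf{Step 4 (summation):} If $\widehat U_k$ is not admissible, we use $|\phi|\le1$ and Lemma~\ref{lem:adm}. Since $\vartheta^M\le\eps^{\kappa\alpha M/2}\le\eps^{q_*}$, we conclude that
\[
|\E\phi(X^k)-\E\phi(X^{k+1})|\lesssim\eps^{q_*}.
\]
There are at most $\eps^{-1/\kappa}$ steps. Together with Step~1, this gives
\[
|\E\phi(\Pi_\ell S)-\E\phi(\widehat S)|\lesssim\eps^{q+1},
\]
which is at most $C\eps^q$. Taking the supremum over $\psi$ completes the proof.
\end{proof}

\section{Convergence in H\"older norms and optimal complexity}\label{sec:main}

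Fix $\beta\in[0,\frac12)$, set $\gamma:=\frac12-\beta$, and let $\kappa\in(0,\gamma/4)$. For $\ell$ satisfying \eqref{eq:range}, put
\[
\varsigma_\ell:=\eps^{-\kappa}2^{-\ell/2},\qquad Y_\ell:=\Pi_\ell S+\varsigma_\ell G_\ell .
\]
Let $\widehat Y_\ell:=\widehat S+\varsigma_\ell G_\ell$ be the approximation of $Y_\ell$ from Theorem~\ref{thm:tv}.

For $\beta':=\frac12-\kappa^2>\beta$, we have the interpolation estimate
\[
\|S-\Pi_\ell S\|_{C^\beta}\le C2^{-\ell(\beta'-\beta)}\|S\|_{C^{\beta'}},
\]
and $2^{\ell\kappa^2}\le\eps^{-\kappa}$ by \eqref{eq:range}. With Lemmas~\ref{lem:mom} and~\ref{lem:smooth}(iii), it follows that for every $p<\infty$,
\begin{equation}\label{eq:Y}
\|Y_\ell-S\|_{L^p(\Omega;C^\beta)}\le C\eps^{-2\kappa}2^{-\gamma\ell}.
\end{equation}

\subsection{Approximation of paths}

\begin{theorem}\label{thm:paths}
Let $H_1\in(-\frac12,\frac12)$ and $H_2\in(0,\frac12)$, and let Assumption~\ref{ass} hold. Let $\beta\in[0,\frac12)$, $p\in[1,\infty)$ and $\eta>0$. There is a constant $C$ with the following property. For every $n\ge C$, one can generate at cost at most $n$ a random polygon $S^{(n)}$ which admits a coupling with $S$ such that
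\[
\|S-S^{(n)}\|_{L^p(\Omega;C^\beta)}\le Cn^{\beta-1/2+\eta}.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:tv} with $\eps=h=2^{-\ell}$ and $q=6p$. Output $\widehat Y_\ell$ if $\|\widehat Y_\ell\|_{C^0}\le1/h$, and the zero path otherwise. The output has $C^\beta$-norm at most $3h^{-2}$.

Extend the probability space of $(S,G_\ell)$ by a maximal coupling of $\widehat Y_\ell$ with $Y_\ell$. By \eqref{eq:Y} and Lemma~\ref{lem:mom}, all moments of $\|Y_\ell\|_{C^0}$ are bounded uniformly in $\ell$. So the output differs from $Y_\ell$ with probability at most $Ch^q$. By H\"older's inequality, this event contributes at most $Ch^{-2}h^{q/(2p)}=Ch$ to the error.

By \eqref{eq:Y}, the total error is at most $Ch^{\gamma-2\kappa}$. The cost is at most $Ch^{-1}\log^C(1/h)$. Choose $\kappa<\eta/2$, and take the largest $\ell$ for which this cost bound does not exceed $n$.
\end{proof}

\begin{remark}
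Theorem~\ref{thm:paths} also controls the bias of barrier payoffs. Let $\mathcal B\subset C^0$ be a Borel set with $\PP(\operatorname{dist}(S,\partial\mathcal B)\le\lambda)\le C\lambda$ for all $\lambda>0$. If exactly one of $S$ and $S^{(n)}$ lies in $\mathcal B$, then $\operatorname{dist}(S,\partial\mathcal B)\le\|S-S^{(n)}\|_{C^0}$. Taking $\beta=0$, $p\ge1/\eta$ and $\lambda=n^{-1/2+2\eta}$, Markov's inequality gives
\[
|\PP(S\in\mathcal B)-\PP(S^{(n)}\in\mathcal B)|\le Cn^{-1/2+2\eta}.
\]
\end{remark}

\subsection{Multilevel Monte Carlo}

The coupling in Theorem~\ref{thm:paths} is not constructive, so it cannot be used to link two levels of a multilevel method. We do not need it for this. The coarse sample is obtained from the fine one by interpolating and adding more noise.

\begin{theorem}\label{thm:mlmc}
Let $H_1\in(-\frac12,\frac12)$ and $H_2\in(0,\frac12)$, and let Assumption~\ref{ass} hold. Let $\beta\in[0,\frac12)$ and $\eta>0$. There is a constant $C$ with the following property. For every $n\ge C$, there is a randomized algorithm $\mathcal Q_n$ of cost at most $n$ such that, for every Lipschitz functional $F\colon C^\beta\to\R$ with $\operatorname{Lip}(F)\le1$,
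\[
\|\mathcal Q_n(F)-\E F(S)\|_2\le Cn^{\beta-1/2+\eta}.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1 (an ideal estimator):} Let
\[
\ell_0:=\lceil\kappa\log_2(1/\eps)\rceil,\qquad L:=\lceil\gamma^{-1}\log_2(1/\eps)\rceil .
\]
For small $\eps$, all levels $\ell_0\le\ell\le L$ satisfy \eqref{eq:range}. For $\ell>\ell_0$, define
\[
Y_\ell':=\Pi_{\ell-1}Y_\ell+\varsigma_\ell G'_{\ell-1},
\]
where $G'_{\ell-1}$ is an independent copy of $G_{\ell-1}$. Since $\varsigma_{\ell-1}^2=2\varsigma_\ell^2$, the pair $(S,Y_\ell')$ has the same law as $(S,Y_{\ell-1})$. Put
\[
Z_{\ell_0}:=F(Y_{\ell_0}),\qquad Z_\ell:=F(Y_\ell)-F(Y_\ell')\quad(\ell>\ell_0).
\]
Then $\sum_\ell\E Z_\ell=\E F(Y_L)$, and \eqref{eq:Y} gives
\[
|\E F(Y_L)-\E F(S)|\le C\eps^{1-2\kappa},\qquad
\operatorname{Var}Z_\ell\le C\eps^{-6\kappa}2^{-2\gamma\ell}.
\]
For $\ell=\ell_0$, we used $|Z_{\ell_0}-F(0)|\le\|Y_{\ell_0}\|_{C^\beta}$ and $2^{-2\gamma\ell_0}\ge\eps^\kappa/2$.

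Average $K_\ell:=\lceil\eps^{-2}2^{-2\gamma\ell}\rceil$ independent copies of $Z_\ell$, and sum over the levels. The resulting estimator has mean square error at most
\[
C\eps^{2-4\kappa}+CL\eps^{2-6\kappa}\le C\eps^{2-7\kappa}.
\]

\textbf{Step 2 (the algorithm):} Each $Z_\ell$ is a function of $Y_\ell$ and of independent Gaussian noise. Replace each copy of $Y_\ell$ by an independent copy of $\widehat Y_\ell$, using Theorem~\ref{thm:tv} with $q=6$. There are at most $C\eps^{-2}$ copies in total. Hence the new estimator can be coupled with the ideal one so that they agree outside an event of probability at most $C\eps^4$.

Finally, project the result onto the interval $[F(0)-\eps^{-1},F(0)+\eps^{-1}]$. For small $\eps$ this interval contains $\E F(S)$. The projection therefore does not increase the error, and the exceptional event adds at most $C\eps^2$ to the mean square error.

\textbf{Step 3 (cost):} Since $2\gamma\le1$ and $2^L\le2\eps^{-1/\gamma}$, the total cost is at most
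\[
C\log^C(1/\eps)\sum_{\ell=\ell_0}^L\bigl(\eps^{-2}2^{(1-2\gamma)\ell}+2^\ell\bigr)\le C\eps^{-1/\gamma}\log^{C+1}(1/\eps).
\]
The root mean square error is at most $C\eps^{1-4\kappa}$. Choose $\kappa$ small in terms of $\eta$, and choose $\eps$ so that the cost bound equals $n$.
\end{proof}

\subsection{Optimality}

Let $\mathcal V_n$ be the set of all polygons with at most $n$ vertices, placed arbitrarily.

\begin{proposition}\label{prop:lower}
Let Assumption~\ref{ass} hold, let $f(x_0)\ne0$, and let $\beta\in[0,\frac12)$. There is $c>0$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item Every random element $X$ of $\mathcal V_n$, coupled with $S$ in any way, satisfies
\[
\E\|S-X\|_{C^\beta}\ge cn^{\beta-1/2}.
\]
\item Every randomized algorithm $\mathcal Q$ of cost at most $n$ satisfies
\[
\sup_{\operatorname{Lip}(F)\le1}\E|\mathcal Q(F)-\E F(S)|\ge cn^{\beta-1/2}.
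\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $t_0>0$ such that $\PP(|f(V_t)|\ge|f(x_0)|/2)\ge0.9$ for all $t\le t_0$. Divide $[0,t_0]$ into $8n$ cells $[a,a+2\lambda]$, where $\lambda:=t_0/(16n)$. On each cell,
\[
S_a-2S_{a+\lambda}+S_{a+2\lambda}=f(V_a)\,(W_a-2W_{a+\lambda}+W_{a+2\lambda})+r_a,
\]
where $\|r_a\|_2\le C\lambda^{1/2+\alpha}$ by \eqref{eq:BDG} and the moment and increment bounds in Lemma~\ref{lem:mom} and its proof. The Brownian factor is independent of $V_a$. Hence there is $c_1>0$ such that, for large $n$, the second difference has norm at least $c_1\sqrt\lambda$ with probability at least $\frac12$.

The number of cells where this happens is at most $8n$ and has mean at least $4n$. It is therefore at least $2n$ with probability at least $\frac13$. On this event, every $x\in\mathcal V_n$ is affine on one of these cells, so that $c_1\sqrt\lambda\le4\lambda^\beta\|S-x\|_{C^\beta}$. Writing $F_0(y):=\inf_{x\in\mathcal V_n}\|y-x\|_{C^\beta}$, we obtain
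\[
\E F_0(S)\ge cn^{\beta-1/2}.
\]
This proves (i).

The functionals $F_0$ and $-F_0$ are $1$-Lipschitz and vanish on $\mathcal V_n$. An algorithm of cost at most $n$ evaluates its input only on $\mathcal V_n$, so its output has the same law for both. For one of the two, the mean error is at least $\E F_0(S)$. This proves (ii).
\end{proof}

\appendix
\section{Auxiliary inequalities}

For $p\ge2$ and progressively measurable $a,c$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{eq:BDG}
\Bigl\|\int_0^1a_s\dd s+\int_0^1c_s\dd W_s\Bigr\|_p\le\int_0^1\|a_s\|_p\dd s+C\sqrt p\,\Bigl(\int_0^1\|c_s\|_p^2\dd s\Bigr)^{1/2},
\end{equation}
where $C$ does not depend on $p$; cf.\ \cite[Lemma~B.1]{CKP}. Taking piecewise constant integrands covers sums against the increments $\zeta_l$. For martingale differences $d_k$, we use Burkholder's inequality in the form $\|\sum_kd_k\|_p^2\le C_p\sum_k\|d_k\|_p^2$.

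\begin{lemma}\label{lem:gron}
Let $C_0>0$ and $\lambda:=(2C_0\Gamma(\alpha))^{1/\alpha}$. Suppose that nonnegative sequences satisfy
\[
e_l\le r_l+C_0\,\delta\sum_{l'<l}((l-l')\delta)^{\alpha-1}e_{l'},\qquad0\le l\le1/\delta .
\]
Then $\max_le_l\le2e^\lambda\max_lr_l$ and $\sum_le_l\le2e^\lambda\sum_lr_l$.

Likewise, if bounded nonnegative measurable functions on $[0,1]$ satisfy
\[
e(t)\le r(t)+C_0\int_0^t(t-s)^{\alpha-1}e(s)\dd s,
\]
then $\sup e\le2e^\lambda\sup r$.
\end{lemma}

\begin{proof}
Multiply by $e^{-\lambda l\delta}$, respectively $e^{-\lambda t}$. The resulting convolution kernel has mass at most
\[
C_0\int_0^\infty t^{\alpha-1}e^{-\lambda t}\dd t=\tfrac12 .
\]
By Young's inequality, the convolution term can be absorbed into the left-hand side in each of the norms.
\end{proof}

\end{document}
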